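\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title{Smooth abelian fibrations without a Fourier--Mukai dual}
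\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arinkin and Fedorov raised the problem of whether a degenerate abelian scheme has a dual, related to it by a Fourier--Mukai equivalence. We show that the answer is negative even if the total space is smooth and one allows stacks, torsors and gerbes. We construct a smooth variety with a $\delta$-regular fibration in abelian fivefolds, having a section and reduced fibers, such that no torsor under the dual abelian scheme can be compactified to an orbifold with trivial canonical bundle. We prove the same for a projective Lagrangian fibration of a non-compact holomorphic symplectic manifold of dimension twelve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Mukai \cite{Muk}, the Poincar\'e line bundle identifies the derived category of an abelian variety with that of its dual, and the same is true for abelian schemes. The families of abelian varieties that arise in geometry, such as Hitchin systems and Lagrangian fibrations, also have singular fibers. One would like to complete the dual family over the discriminant so that Mukai's equivalence extends.

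Arinkin and Fedorov \cite{AF} singled out a class of fibrations, the \emph{degenerate abelian schemes}, for which they constructed a fully faithful partial Fourier--Mukai transform. They expressed the hope that, at least under some additional assumptions, it comes from an equivalence with a dual degenerate abelian scheme \cite[\S 1.1]{AF}. The existence of a dual and of such an equivalence are also among the axioms of the dualizable abelian fibrations of Maulik--Shen--Yin \cite{MSY1,MSY2}. Duals have been constructed for fibered threefolds by Bridgeland--Maciocia \cite{BM}, for compactified Jacobians by Arinkin \cite{Ari} and Melo--Rapagnetta--Viviani \cite{MRV}, for degenerations of torus rank one by Bae--Molcho--Pixton \cite{BMP}, and for Prym varieties of \'etale double covers by Yu \cite{Yu}.

It is well understood that the naive expectation needs two corrections. First, the dual of a smooth variety may be an orbifold. This happens for the Hitchin system of $\mathrm{SL}_n$ \cite{HT,DP} and for generalized Kummer varieties \cite{Kim1}. Second, one may have to replace the dual abelian scheme by a torsor under it, and to twist the derived categories by gerbes \cite{Cal,HT}. We prove that these corrections do not suffice. We know of no earlier example of a smooth degenerate abelian scheme, or of a Lagrangian fibration of a manifold, for which they fail.

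\subsection{Degenerate abelian schemes and their duals}

Let $B$ be a smooth complex variety. According to \cite[Def. 2.1]{AF}, a \textbf{degenerate abelian scheme} over $B$ is a flat projective Gorenstein morphism $\pi:X\to B$ with reduced, connected, pure-dimensional fibers and with $\omega_{X/B}$ pulled back from $B$, together with an action of a smooth commutative $B$-group scheme $G$ of finite type, such that:
\begin{itemize}
\item $X$ is a $G$-torsor over a dense open subset of $B$;
\item each fiber of $\pi$ contains a point with finite stabilizer;
\item $G$ is \emph{$\delta$-regular}: for every $k$, the locus where the affine part of $G_b$ has dimension $\delta(b)\geq k$ has codimension at least $k$.
\end{itemize}

We ask very little of a dual.

\begin{defi}\label{D:dual}
Let $\pi:X\to B$ be a projective morphism of smooth varieties, or of complex manifolds, whose general fiber is an abelian variety. A \textbf{dual orbifold} of $\pi$ is an orbifold $Y$ with a proper morphism $f:Y\to B$ such that:
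\begin{enumerate}[(i)]
\item over a dense Zariski open subset of $B$, $Y$ is a torsor under $\Pic^0(X/B)$;
\item locally on $B$, the canonical bundle $\omega_Y$ is trivial;
\item locally on $B$, the coarse space of $Y$ is bimeromorphic over $B$ to a space projective over $B$.
\end{enumerate}
\end{defi}

Condition (iii) is automatic in the algebraic setting, by Chow's lemma. We do not assume that $f$ is flat or projective, or that it has local sections. A fibration with trivial canonical bundle and a principal polarization is a dual orbifold of itself, so the question concerns non-principal polarizations.

\subsection{Main results}

\begin{thmA}
There exists a degenerate abelian scheme $\pi:X\to B$ of relative dimension $5$ over a smooth affine complex variety with the following properties.
\begin{enumerate}[(i)]
\item $X$ is smooth, $\omega_X$ and $\omega_B$ are trivial, $\pi$ has a section, and its fibers are integral outside a subset of codimension $3$ of $B$.
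\item $\pi$ has no dual orbifold.
\end{enumerate}
\end{thmA}

In particular, no torsor under the dual of the generic fiber has a proper model over $B$ with quotient singularities and trivial canonical sheaf. The categorical consequence is the following.

\begin{corB}
Let $\pi:X\to B$ be as in Theorem A. Let $Y$ be a Deligne--Mumford stack, proper over $B$, whose generic fiber is a torsor under the dual of the generic fiber of $\pi$. Then, for all $\alpha\in\Br(X)$ and $\beta\in H^2(Y,\mathbb G_m)$, there is no $B$-linear equivalence
\[
D^b_{\rm coh}(X,\alpha)\cong D^b_{\rm coh}(Y,\beta).
\]
The same holds for the unbounded derived categories of quasi-coherent sheaves.
\end{corB}

For Lagrangian fibrations, a dual is predicted by the holomorphic form of the Strominger--Yau--Zaslow conjecture; see \cite[\S 1]{Kim2}. The compactifications constructed by Sacc\`a \cite{Sac} are $\Q$-factorial and terminal, while the duals constructed by Kim \cite{Kim1} for the known compact hyper-K\"ahler manifolds are orbifolds. The next result shows that a symplectic form does not guarantee an orbifold dual.

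\begin{thmC}
There exist a holomorphic symplectic manifold $X$ of dimension $12$ and a projective Lagrangian fibration $\pi:X\to B$ over a complex manifold, with a section and with reduced fibers, such that $\pi$ has no dual orbifold.
\end{thmC}

The example of Theorem C is complex analytic and its base is not compact. Both examples have some reducible fibers. Thus our results do not decide the case of compact hyper-K\"ahler manifolds, nor the case where $X$ is smooth and all its fibers are integral.

\subsection{Sketch of the proofs}

Consider the two lattices of rank five
\begin{equation}\label{E:lattices}
\begin{aligned}
M&=\{m\in\Z^7:\ m_1+m_2+m_3=m_4+m_5=m_6+m_7\},\\
\Lambda&=\{\lambda\in\Z^7:\ \lambda_1+\lambda_2+\lambda_3=2\lambda_4+2\lambda_5=2\lambda_6+4\lambda_7\}.
\end{aligned}
\end{equation}
The pairing $\prod t_i^{\lambda_im_i}$ defines dual families of abelian varieties $\Hom(M,\C^*)/\Lambda$ and $\Hom(\Lambda,\C^*)/M$. The hyperplanes $\{p_i\in\frac12+\Z\}$ of $\Lambda_\R$ meet transversally, and they give a smooth compactification of the first family. Since this arrangement is symmetric, the inversion extends to the compactification. We use it to form a quadratic twist along an additional parameter $u\in\C^*$. Theorem A concerns an algebraization of the twist, and Theorem C a symplectic variant of it.

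On the dual side, the three primitive relations among the coordinates of $M$ add up to zero. They cannot all take odd values on an integral vector, so no symmetric arrangement of this kind in $M_\R$ is transversal. A dual orbifold $Y$, however, is not assumed to come from an arrangement, and the main work is to extract the same parity obstruction from its geometry.

We first show, by an estimate on volumes, that the fibers of $Y$ are equidimensional and generically reduced. Each of the three relations involves a set $C$ of indices. Over the stratum where the $t_i$ with $i\in C$ vanish, we label the components of a fiber of $Y$ by integers. The key result (Proposition \ref{P:range}) is that
\[
(\text{largest label})-(\text{smallest label})=|C|-1.
\]
Adding the largest and smallest labels for the three strata, we obtain an odd integer that is independent of all choices. The monodromy of the twist changes its sign, which is absurd.

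Compactifications attached to periodic arrangements go back to Mumford \cite{Mum}, Namikawa \cite{Nam} and Oda--Seshadri \cite{OS}. Their smoothness for regular matroids is studied by Engel--de Gaay Fortman--Schreieder \cite{EGS}. Our symplectic example modifies the hypertoric Hitchin systems of Hausel--Proudfoot (see \cite{GM}). The volume estimate uses the analytic description of log canonical thresholds (see \cite{Kol}).

\subsection{Outline of the paper}

Section \ref{S:Mum} recalls Mumford's construction and applies it to the lattices \eqref{E:lattices}. The two fibrations are built in Section \ref{S:twist}. In Section \ref{S:fibers} we study the fibers of an arbitrary dual orbifold. The main results are deduced in Section \ref{S:proofs}.

\subsection*{Notations}

\begin{convention}
We work over $\C$. An \textbf{orbifold} is a connected, smooth, separated Deligne--Mumford stack, algebraic or analytic, with trivial generic stabilizer. A \textbf{chart} at a point $y$ is a sufficiently small ball $V$, centered at $y$, with an \'etale map to the orbifold.
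\end{convention}

\begin{convention}
An \textbf{arc} is a holomorphic map from a small disc $\Delta$ with coordinate $\tau$. If a torus has characters $z^m$, we write $\dlog z$ for the wedge product of the forms $\dlog z^m$ as $m$ runs through a basis.
\end{convention}

\begin{convention}
For $B$ affine, a \textbf{$B$-linear equivalence} is an $\cO(B)$-linear equivalence of the standard dg enhancements. Any Fourier--Mukai equivalence with kernel on the fiber product over $B$ is of this kind.
\end{convention}

\section{Mumford models}\label{S:Mum}

\subsection{The construction}\label{S:constr}

A \emph{degeneration datum} consists of:
\begin{itemize}
\item two subgroups $\Lambda,M\subseteq\Z^k$ of the same rank $g$, each surjecting onto every coordinate;
\item positive integers $a_1,\dots,a_k$ such that $\phi(\lambda):=(a_i\lambda_i)_i$ lies in $M$ for all $\lambda\in\Lambda$;
\item a polydisc $U$ centered at $0$, whose coordinates include $t_1,\dots,t_k$;
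\item a bilinear map $h:\Lambda\times M\to\cO(U)$ such that $h(\lambda,\phi\lambda')$ is symmetric.
\end{itemize}
We shrink $U$ when needed, and we put $U^\circ=\{t_1\cdots t_k\neq0\}$. The \emph{periods} are the functions
\begin{equation}\label{E:periods}
q(\lambda,m)=e^{h(\lambda,m)}\prod_i t_i^{\lambda_im_i}.
\end{equation}
Let $T=\Hom(M,\C^*)$, with characters $z^m$, and let $\lambda\in\Lambda$ act on $T\times U^\circ$ by $z^m\mapsto q(\lambda,m)z^m$. The quadratic form
\begin{equation}\label{E:form}
-\log|q(\lambda,\phi\lambda)|=\sum_i a_i\lambda_i^2\log|t_i|^{-1}+O(|\lambda|^2)
\end{equation}
is positive definite, so $(T\times U^\circ)/\Lambda$ is a polarized family of abelian varieties. The dual family is given by the \emph{dual datum}, in which $\Lambda$ and $M$ are exchanged and $a_i$ is replaced by $\operatorname{lcm}(a_1,\dots,a_k)/a_i$.

Let $n_i\in M^\vee$ be the $i$-th coordinate, and let $e_i$ be the standard basis of $\Z^k$. For $x\in\Z$ put $\rho_{i,x}=(xn_i,e_i)\in M^\vee\oplus\Z^k$, and for $p\in\Lambda_\R$ put
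\[
\sigma(p)=\operatorname{cone}\{\rho_{i,x}:\ 1\le i\le k,\ |x-p_i|\leq\tfrac12\}.
\]
The function $x\mapsto a_ix^2-\langle 2\phi p,xn_i\rangle=a_i(x^2-2p_ix)$ attains its minimum over $\Z$ exactly at the integers nearest to $p_i$. Therefore the cones $\sigma(p)$ and their faces form the fan of linearity of a convex piecewise linear function $\Psi$ with $\Psi(\rho_{i,x})=a_ix^2$. The support of this fan is
\[
\{(v,\gamma):\ \gamma\in\R^k_{\geq0},\ v\in\operatorname{span}_\R(n_i:\gamma_i>0)\}.
\]
An element $\lambda$ acts on the fan by $\rho_{i,x}\mapsto\rho_{i,x+\lambda_i}$, and it changes $\Psi$ by the linear function $\langle2\phi\lambda,v\rangle+\sum a_i\lambda_i^2\gamma_i$. This is the input of Mumford's construction; see \cite{Mum}, \cite[Ch. III and VI]{FC} and, for the analytic setting, \cite{Nam,EGS}.

\begin{fact}[Mumford]
The group $\Lambda$ acts freely and properly discontinuously on the base change to $U$ of the toric variety of this fan. The quotient $\X$ is projective over $U$, polarized by a multiple of $\phi$, and it restricts to $(T\times U^\circ)/\Lambda$ over $U^\circ$.
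\end{fact}

We call $\X$ the \emph{Mumford model} of the datum. The following properties can be read off from the fan.
\begin{enumerate}
\item[(M1)] The fan is symmetric, so the inversion of $T$ induces an involution $\iota$ of $\X$.
\item[(M2)] The cone $\sigma(0)$ gives the open subset $T\times U$. Its image $G\subseteq\X$ is Zariski open. It is a smooth family of connected groups acting on $\X$, whose fiber is the quotient of $T$ by $\{\lambda:\lambda_i=0\text{ whenever }t_i=0\}$. This fiber is semiabelian, and its torus rank is the rank of $\{n_i:t_i=0\}$.
\item[(M3)] Over the locus where only one coordinate $t_i$ vanishes, $G$ is the smooth locus of $\X\to U$, and at the other points $\X$ has the local equation $\xi\eta=t_i$. Indeed, $n_i$ is primitive and $\Lambda$ permutes the rays $\rho_{i,x}$ transitively.
\item[(M4)] Let $\gamma:\Delta\to U$ be an arc on which $t_i$ has finite order $\gamma_i$. If $v\in\Z^k$ is supported on $\{i:\gamma_i>0\}$, then $z^m=\tau^{\sum v_im_i}$ extends to an arc in $\X$ over $\gamma$.
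\end{enumerate}

\subsection{A pair of lattices}\label{S:lattices}

From now on $\Lambda$ and $M$ are the lattices \eqref{E:lattices}, and
\[
(a_1,\dots,a_7)=(1,1,1,2,2,2,4).
\]
Divide the indices into the blocks $P_1=\{1,2,3\}$, $P_2=\{4,5\}$ and $P_3=\{6,7\}$. The \emph{circuits} are the three sets $C=P_j\cup P_{j+1}$ with $j\in\Z/3\Z$. To such a circuit we attach the linear form
\[
\kappa_C(x)=\sum_{i\in P_j}x_i-\sum_{i\in P_{j+1}}x_i=:\sum_{i\in C}c_ix_i,\qquad c_i=\pm1.
\]
Then $M$ is the common kernel of the $\kappa_C$ and $\Lambda=\phi^{-1}(M)$. Moreover
\begin{equation}\label{E:sums}
\sum_C\kappa_C=0,\qquad\qquad\sum_C(|C|-1)=11.
\end{equation}

\begin{lemma}\label{L:lattices}
\begin{enumerate}[(i)]
\item For a circuit $C$, the image of $M$ in $\Z^C$ is the kernel of $\kappa_C$.
\item If $I$ is a maximal set of indices containing no circuit, then $M\to\Z^I$ is an isomorphism.
\item If $|J|\leq2$, then $\Lambda\to\Z^J$ is surjective.
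\item For $p\in\Lambda_\R$, the set $\{i:p_i\in\frac12+\Z\}$ contains no circuit.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because the coordinates in the third block can be given any sum.

In (ii), the set $I$ omits one index from each of two blocks. The two omitted coordinates are integral linear functions of the others, which are free.

For (iii), the equations of $\Lambda$ are $\lambda_4+\lambda_5=\lambda_6+2\lambda_7$ and $\lambda_1+\lambda_2+\lambda_3=2(\lambda_4+\lambda_5)$. Solve the first for an index in $\{4,5,6\}\setminus J$, and then the second for an index in $\{1,2,3\}\setminus J$.

For (iv), the relations on $\Lambda_\R$ supported on the three circuits have coefficients $(1,1,1,-2,-2)$, $(1,1,-1,-2)$ and $(1,1,1,-2,-4)$. Each has odd sum, so none of them vanishes on a vector with all entries in $\frac12+\Z$.
\end{proof}

\begin{prop}\label{P:smooth}
The Mumford model $\X\to U$ of a datum with these lattices has smooth total space. It is flat with reduced connected fibers, and $\dlog z$ generates $\omega_{\X/U}$. A fiber is integral if at most two of the $t_i$ vanish on it.
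\end{prop}
\begin{proof}
The maximal cones are the $\sigma(p)$ for which $p$ is a vertex of the arrangement $\{p_i\in\frac12+\Z\}$. By Lemma \ref{L:lattices}(iv), the set $I=\{i:p_i\in\frac12+\Z\}$ is then as in Lemma \ref{L:lattices}(ii). Let $(m^{(i)})_{i\in I}$ be the basis of $M$ that corresponds to the standard basis of $\Z^I$. Let $x_j$ be the smallest integer with $|x_j-p_j|\leq\frac12$. The functions
\begin{equation}\label{E:chart}
\xi_i=z^{m^{(i)}}\prod_jt_j^{-x_jm^{(i)}_j},\qquad\eta_i=t_i/\xi_i\qquad(i\in I),
\end{equation}
together with the $t_j$ for $j\notin I$, form a basis of characters dual to the rays of $\sigma(p)$. So they are coordinates, in which the map to the base is given by $t_i=\xi_i\eta_i$. This proves the local assertions. The fibers are connected because the general one is.

If $t_i$ vanishes exactly for $i\in J$ and $|J|\leq2$, then the components of the fiber are indexed by the cokernel of $\Lambda\to\Z^J$. This is zero by Lemma \ref{L:lattices}(iii).
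\end{proof}

\section{The twisted fibrations}\label{S:twist}

Given a fibration $X_1\to B_1$ with a fiberwise involution $\iota$, we define its \emph{twist} to be
\begin{equation}\label{E:twist}
\pi:\ X=(X_1\times\C^*)/\langle(\iota,-1)\rangle\longrightarrow B=B_1\times(\C^*/\pm1).
\end{equation}
We denote by $u$ the coordinate of $\C^*$. The base change of $\pi$ to the \'etale double cover $B_1\times\C^*$ is $X_1\times\C^*$.

\subsection{The algebraic fibration}\label{S:alg}

\begin{prop}\label{P:alg}
There is a degenerate abelian scheme $X_1\to B_1$ over a smooth affine variety, satisfying Theorem A(i), on which the inversion extends to an involution $\iota$. Near some point $0\in B_1$, its smooth fibers are the abelian varieties of a degeneration datum with the lattices \eqref{E:lattices}.
\end{prop}
\begin{proof}
Let $\X$ be the Mumford model for $U\subset\C^7$ and $h=0$. By relative GAGA, it defines a projective scheme over the ring $R$ of convergent power series in $t_1,\dots,t_7$, together with $\iota$, the open subgroup scheme $G$ and its action. By Popescu's theorem \cite[Tag 07GC]{St}, $R$ is a filtered colimit of smooth $\C[t_1,\dots,t_7]$-algebras. Hence all these objects descend to a polarized family $G_1\subseteq X_1\to B_1$, where $B_1$ is affine and smooth over $\mathbb A^7$. The map $\cO(B_1)\to R$ gives a holomorphic local section of $B_1\to\mathbb A^7$, over which $X_1$ restricts to $\X$. Near the image $0$ of the origin we may thus write $B_1=U\times U_1$, with $\X$ lying over $U\times\{0\}$.

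The following properties hold over $R$ by (M2) and Proposition \ref{P:smooth}. By \cite[\S\S 8, 9, 11]{EGA} we may assume that they hold over $B_1$:
\begin{itemize}
\item $X_1\to B_1$ is flat and Gorenstein with trivial relative dualizing sheaf, and its fibers are reduced and connected;
\item the fibers are integral where at most two of the $t_i$ vanish;
\item $G_1$ is smooth, and $X_1=G_1$ is an abelian scheme with inversion $\iota$ where $t_1\cdots t_7\neq0$;
\item the constructible function $\delta(b)$ is at most $\#\{i:t_i(b)=0\}$.
\end{itemize}
The last property gives $\delta$-regularity. The smooth space $\X$ is cut out in $X_1$ by a regular sequence, so $X_1$ is smooth along the fiber over $0$. After shrinking $B_1$ around $0$, the variety $X_1$ is smooth and $\omega_{B_1}$ is trivial.

It remains to compute the periods. The local system $H_1$ of the fibers has the same monodromy on $U^\circ\times U_1$ as on $U^\circ\times\{0\}$. In particular it contains the constant Lagrangian sublattice $M^\vee$, with constant quotient $\Lambda$. So the fibers are quotients $T/\Lambda$, and their periods $q(\lambda,m)$ have the same winding numbers as $\prod t_i^{\lambda_im_i}$. Thus \eqref{E:periods} holds with $h$ holomorphic on $U^\circ\times U_1$ and zero on $U^\circ\times\{0\}$. The Riemann relations say that $h(\lambda,\phi\lambda')$ is symmetric and that $|q(\lambda,\phi\lambda)|\leq1$. Hence $q(\lambda,\phi\lambda)$ extends holomorphically, and it is a unit times a monomial whose exponents are its winding numbers. It follows that $h(\lambda,\phi\lambda)$ extends to $U\times U_1$. By symmetry, so does $h$.
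\end{proof}

The twist of $X_1$ is a degenerate abelian scheme under the twist of $G_1$, and it again satisfies Theorem A(i). Indeed, $\iota$ fixes the zero section. Since $g=5$ is odd, $\iota$ changes the sign of a generator $\Omega_1$ of $\omega_{X_1}$, so $\Omega_1\wedge du$ descends to a generator of $\omega_X$.

\subsection{The Lagrangian fibration}\label{S:lag}

Add an index $0$ with $a_0=1$, and consider the lattices $\Z\oplus\Lambda$ and $\Z\oplus M$. On a polydisc in $\C^8$ put
\[
h(\lambda,m)=-m_0\sum_{i=1}^7\lambda_it_i-\lambda_0\sum_{i=1}^7\frac{m_it_i}{a_i}+\lambda_0m_0\sum_{i=1}^7\frac{t_i^2}{2a_i}.
\]
The form $h(\lambda,\phi\lambda')$ is symmetric, so this is a degeneration datum. Fix a small constant value $t_0\neq0$, and let $t=(t_1,\dots,t_7)$ vary in a small ball $B_1$ around $0$ in $M_\C\subset\C^7$. Let $X_1\to B_1$ be the restriction of the Mumford model.

\begin{prop}\label{P:lag}
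The twist $X\to B$ of $X_1\to B_1$ is a projective Lagrangian fibration of a holomorphic symplectic manifold of dimension $12$. It has a section and reduced fibers.
\end{prop}
\begin{proof}
Let $w$ be the character given by the new summand of $\Z\oplus M$. In the notation of \eqref{E:chart}, we have $t=\sum_{i\in I}t_im^{(i)}$ on $B_1$. Hence $X_1$ is smooth of dimension $11$, with local coordinates $w$ and $\xi_i,\eta_i$ for $i\in I$, and its fibers are reduced.

The map $m\mapsto\dlog z^m$ extends linearly to $M_\C$. Evaluating it at $t$, we get a $1$-form
\[
\theta=\dlog w+\sum_{i\in I}t_i\dlog z^{m^{(i)}},
\]
which does not depend on $I$. Translation by the period of $\lambda\in\Z\oplus\Lambda$ changes the second term by
\[
\sum_{i=1}^7\lambda_i\,dt_i-\lambda_0\sum_{i=1}^7\frac{t_i\,dt_i}{a_i},
\]
and it changes $\dlog w$ by the opposite amount. So $\theta$ is invariant. Substituting \eqref{E:chart}, we find
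\[
\theta=\dlog w+\sum_{i\in I}\eta_i\,d\xi_i+\sum_{j=1}^7x_j\,dt_j .
\]
Thus $\theta$ is a holomorphic form on $X_1$, and $\theta\wedge(d\theta)^5$ vanishes nowhere. Therefore $d(u\theta)$ is a symplectic form on $X_1\times\C^*$. It descends to $X$ because $\iota^*\theta=-\theta$. The fibers have dimension $6$, and they are isotropic because $u\theta$ is closed when $t$ and $u$ are constant. Projectivity and the zero section descend along the double cover.
\end{proof}

\section{The fibers of a dual orbifold}\label{S:fibers}

We treat the two families $X_1\to B_1$ together, working analytically near $0\in B_1$.
\begin{itemize}
\item \emph{Case I} (\S\ref{S:alg}): the functions $t_1,\dots,t_7$ are part of a coordinate system.
\item \emph{Case II} (\S\ref{S:lag}): for each circuit $C$ we have $\sum_{i\in C}c_it_i=0$, and any $|C|-1$ of the $t_i$ with $i\in C$ are part of a coordinate system.
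\end{itemize}
In Case II we now write $\Lambda$ and $M$ for the enlarged lattices. The index $0$ plays no role in what follows, because $t_0$ is a nonzero constant.

Let $W$ be the product of a small ball around $0\in B_1$ and a small disc around a point $u\in\C^*$, and put $d=\dim W$. Let $Z\to W$ be the pull-back of the Mumford model of the dual datum, and let $\check G\subseteq Z$ be its family of groups. We denote by $\zeta^\lambda$ the characters of the torus $\check T=\Hom(\Lambda,\C^*)$. Throughout this section, $f:Y\to W$ is a dual orbifold of $X_1\times_{B_1}W\to W$, with $\omega_Y$ trivial. It is a torsor under $Z$ over a dense Zariski open subset $W'\subseteq W$. We always choose arcs in $W$ so that the punctured disc maps to $W'$.

\subsection{Dimension and reducedness}

The invariant form $\dlog\zeta$ makes sense on any torsor under $Z|_{W'}$. Let $ds$ be a generator of $\omega_W$. We call a point of $Y$ \emph{good} if its stabilizer is trivial and $f$ is a submersion there.

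\begin{lemma}\label{L:volume}
\begin{enumerate}[(i)]
\item The form $\dlog\zeta\wedge ds$ extends to a generator of $\omega_Y$.
\item Let $s_1,\dots,s_e$ be part of a local coordinate system on $W$. If all the $f^*s_j$ vanish to order at least $\nu\geq1$ along a subvariety of codimension $r$ in a chart of $Y$, then $\nu e\leq r$.
\item Every fiber of $f$ has pure codimension $d$, and the good points are dense in it.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ generate $\omega_Y$. Over $W'$ we have $\Omega=\psi\cdot\dlog\zeta\wedge ds$ for some $\psi\in\cO(W')$. Let $\operatorname{vol}(b)$ be the volume of $Y_b$ for $|\dlog\zeta|^2$. Up to a constant, it is the determinant of the quadratic form \eqref{E:form}. It is therefore bounded below by a positive constant and above by a power of $\log|t_1\cdots t_7|^{-1}$. In particular, it lies locally in $L^p$ for every finite $p$. For a compact set $K\subset W$ and a measurable function $\chi\geq0$ on $W$, we have
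\begin{equation}\label{E:Fubini}
\int_{f^{-1}(K)}(\chi\circ f)\,|\Omega|^2=\int_K\chi\,|\psi|^2\operatorname{vol}\,|ds|^2.
\end{equation}
Taking $\chi=1$, we see that $\psi$ is locally square integrable, so it extends holomorphically to $W$. Taking $\chi=|\psi|^{-2}$, we see that $|f^*\psi|^{-2}$ is locally integrable, so $f^*\psi$ has no zeros. Since $f$ is surjective, $\psi$ is a unit. This proves (i).

By \eqref{E:Fubini} and H\"older's inequality,
\begin{equation}\label{E:lct}
\Big(\sum_{j=1}^e|f^*s_j|^2\Big)^{-a}\quad\text{is locally integrable on $Y$ for all }0<a<e.
\end{equation}
At a general point of the subvariety in (ii), this forces $\nu a<r$. Letting $a$ tend to $e$ gives (ii).

Now take $e=d$, with coordinates centered at $b\in W$. By (ii), every component of the fiber over $b$ in a chart has codimension at least $d$, hence exactly $d$. Suppose that $f$ is not a submersion at a general point of such a component. On a transversal slice we can then choose coordinates in which all the $f^*s_j$ lie in the ideal $(y_1,\dots,y_{d-1},y_d^2)$. Integrability on the slice requires $a<d-\frac12$. By Fubini's theorem, this contradicts \eqref{E:lct}.

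Finally, an element of the stabilizer of a general point of the component fixes the component near that point and commutes with the submersion $f$. It acts trivially on the tangent space, so it is trivial.
\end{proof}

\subsection{The label of a component}\label{S:labels}

After shrinking $W$, choose a section $o$ of $f$ through a good point over $(0,u)$. Taking $o$ as the origin identifies $Y$ with $Z$ over $W'$.

This identification is bimeromorphic over $W$. To see this, use Definition \ref{D:dual}(iii) to replace $Y$ by a space projective over $W$. Isomorphisms of abelian varieties that preserve the origin are rigid. So, over a dense Zariski open subset of $W$, our isomorphism is an irreducible component of the constructible locus of such isomorphisms in a relative Hilbert scheme of $Y\times_WZ$. Its closure is therefore analytic.

\begin{lemma}\label{L:orders}
Let $V$ be a chart of $Y$. The divisors $\dv(t_i)$ on $V$ are reduced and have no common components. The map $V\dashrightarrow Z$ lifts to a meromorphic map $\zeta:V\dashrightarrow\check T$, unique up to a period $q(\cdot,m)$. There are integers $x(D)$ such that
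\[
\dv(\zeta^\lambda)=\sum_{i=1}^7\lambda_i\sum_{D\subseteq\dv(t_i)}x(D)\,D\qquad\text{for all }\lambda\in\Lambda,
\]
where $D$ runs through prime divisors.
\end{lemma}
\begin{proof}
By Lemma \ref{L:volume}(iii) and a count of dimensions, a component $D$ of $\dv(t_i)$ dominates $\{t_i=0\}$ and is a union of components of fibers. Hence its general point is good, which gives the first assertion.

Since $Z$ is proper over $W$, the map $V\dashrightarrow Z$ is holomorphic outside a subset of codimension two. At a general point of $D$ the function $t_i$ is a coordinate, so it is not a product of two non-units. By (M3), such a point is sent to $\check G$. Thus the map lifts holomorphically to $\check T$ near that point.

The meridians of the divisors $D$ normally generate the fundamental group of their complement in $V$. So the lift $\zeta$ is single-valued. Near a general point of $D$ it is the product of a holomorphic map to $\check T$ and a period $q(\cdot,m)$. Hence $\zeta^\lambda$ has order $\lambda_im_i$ along $D$, and we put $x(D)=m_i$. The functions $\zeta^\lambda$ extend meromorphically over the remaining subset of codimension two.
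\end{proof}

Fix a circuit $C$, and let $S_C\subset W$ be the stratum on which $t_i=0$ exactly for $i\in C$. It is non-empty and connected, and $(0,u)$ lies in its closure. In Case II, non-emptiness holds because every block has at least two elements.

Let $b\in S_C$. Near a good point of $Y_b$, each divisor $\dv(t_i)$ with $i\in C$ is smooth. By Lemma \ref{L:orders},
\begin{equation}\label{E:monomial}
\zeta^\lambda=(\text{unit})\cdot\prod_{i\in C}t_i^{x_i\lambda_i}
\end{equation}
for some $x\in\Z^C$. Changing the lift changes $x$ by an arbitrary element of the image of $M$, which is $\ker\kappa_C$ by Lemma \ref{L:lattices}(i). So $\kappa_C(x)$ is well defined. It is locally constant on the good points of $Y_b$, and the good points of an irreducible component form a connected set.

\begin{defi}
The \emph{label} of an irreducible component of $Y_b$ is the value of $\kappa_C(x)$ at its good points. We denote by $L_C(b)\subset\Z$ the finite set of these labels.
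\end{defi}

\subsection{The range of the labels}

\begin{prop}\label{P:range}
For every $b\in S_C$ we have $\max L_C(b)-\min L_C(b)=|C|-1$.
\end{prop}
\begin{proof}
We divide the proof into three claims. The first gives the upper bound and uses that $Y$ is separated. The other two give the lower bound and use that $Y$ is proper and smooth.

\smallskip
\un{Claim 1:} Two labels differ by at most $|C|-1$.

Suppose that the label of a component $E'$ exceeds that of a component $E$ by $\ell\geq|C|$. We first write $\ell=\sum_{i\in C}\ell_i$ with positive integers $\ell_i$, in such a way that the minimum of $a_i/\ell_i$ is attained at least twice. In each circuit the smallest weight $a_i$ occurs exactly three times, and the remaining weights are at least twice as large. Write $\ell=|C|+2(r-1)+\epsilon$ with $r\geq1$ and $\epsilon\in\{0,1\}$. Give the values $r,r,1$ to the three indices of smallest weight, the value $1+\epsilon$ to one other index, and the value $1$ to any remaining index. This choice has the required property.

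Choose $N>0$ such that the numbers $\gamma_i=Na_i/\ell_i$ are integers. There is an arc $\gamma$ through $b$ on which $t_i$ has order $\gamma_i$ for all $i\in C$. This is clear in Case I. In Case II the only constraint is $\sum c_it_i=0$, and it can be met because the smallest $\gamma_i$ occurs at least twice.

Take good points $y\in E$ and $y'\in E'$. By Lemma \ref{L:lattices}(i), we can choose the lifts in \eqref{E:monomial} so that their exponents satisfy $x'_i-x_i=c_i\ell_i$. Then, for all $\lambda\in\Lambda$,
\[
\sum_{i\in C}\gamma_i(x_i'-x_i)\lambda_i=N\sum_{i\in C}c_ia_i\lambda_i=0.
\]
Therefore, on the base change $Y_\gamma$, the functions $\zeta^\lambda\tau^{-\sum\gamma_ix_i\lambda_i}$ are units both near $y$ and near $y'$. By (M4), the factor $\tau^{-\sum\gamma_ix_i\lambda_i}$ is a section of $Z_\gamma$. Translating by it, we obtain a bimeromorphic map $Y_\gamma\dashrightarrow Z_\gamma$ that is holomorphic at $y$ and $y'$ and sends them to $\check G_b$. It is a local isomorphism at these two points, because it preserves $\dlog\zeta$, which generates the relative canonical bundle by Lemma \ref{L:volume}(i).

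The inverse is a meromorphic map from the manifold $\check G_\gamma$ to the coarse space of $Y_\gamma$, which is proper over $\Delta$. It is thus holomorphic on a dense Zariski open subset of the irreducible divisor $\check G_b$. The image of this subset is contained in one component of $Y_b$, and it contains open subsets of both $E$ and $E'$. Hence $E=E'$, a contradiction.

\smallskip
\un{Claim 2:} There is a point $y\in Y_b$ such that, for all $i\in C$ with at most one exception, $x(D)$ takes at least two values on the components $D$ of $\dv(t_i)$ through $y$ in a chart.

For each pair $j\neq j'$ in $C$, choose $\lambda^{jj'}\in\Lambda$ whose projection to $\Z^C$ is nonzero and supported on $\{j,j'\}$. This is possible because $\Lambda_\Q$ projects onto a hyperplane of $\Q^C$. Choose $v\in\Z^C$, and then an integer $N$, such that
\begin{equation}\label{E:generic}
0<\Big|\sum_{i\in C}v_i\lambda^{jj'}_i\Big|<N\qquad\text{for all }j\neq j'.
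\end{equation}
Let $\gamma$ be an arc through $b$ on which all the $t_i$ with $i\in C$ have order $N$. By (M4), the formula $\zeta^\lambda=\tau^{\sum v_i\lambda_i}$ defines an arc in $Z$ over $\gamma$. Since $f$ is proper, it also defines an arc in the coarse space of $Y$. Let $y$ be its center. After a ramified cover of $\Delta$, the arc lifts to a chart at $y$; we continue to measure orders with respect to $\tau$.

Suppose that two indices $j\neq j'$ are exceptional at $y$, and put $\lambda=\lambda^{jj'}$. By Lemma \ref{L:orders}, the function $\zeta^\lambda$ is a unit times a monomial in $t_j$ and $t_{j'}$ near $y$. So its order along the arc is a multiple of $N$. The same is true of every period $q(\lambda,m)$, so the choice of the lift does not matter. Hence $N$ divides $\sum v_i\lambda_i$, contrary to \eqref{E:generic}.

\smallskip
\un{Claim 3:} Let $y\in Y_b$ and, for each $i\in C$, let $D_i$ be a component of $\dv(t_i)$ through $y$ in a chart. Then $\kappa_C\big((x(D_i))_i\big)\in L_C(b)$.

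Since the chart is smooth, $D_i$ has an equation $\xi_i$, and we can write $t_i=\xi_i\eta_i$. Let $e$ be the codimension of $S_C$. We first show that $\bigcap_iD_i$ has codimension at most $e$ at $y$. In Case I we have $e=|C|$, and this is clear.

In Case II we have $e=|C|-1$. If the codimension were $|C|$, the $\xi_i$ would form a regular sequence. The relation $\sum c_i\xi_i\eta_i=0$ would then put each $\eta_i$ in the ideal $(\xi_j:j\in C)$. So all the $t_i$ with $i\in C$ would vanish to order at least two along $\bigcap_iD_i$. Lemma \ref{L:volume}(ii) would give $2(|C|-1)\leq|C|$, which is false since $|C|\geq4$.

Now cut $\bigcap_iD_i$ by the pull-backs of $d-e$ functions that define $b$ inside $S_C$. We obtain a subset of the fiber of codimension at most $d$ in the chart. By Lemma \ref{L:volume}(iii), it contains a component of the fiber. At a good point of this component the divisor $\dv(t_i)$ is smooth, so it coincides with $D_i$. The label of the component is therefore $\kappa_C((x(D_i))_i)$.

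\smallskip
To conclude, take $y$ as in Claim 2. Apply Claim 3 twice, choosing each $D_i$ first to maximize and then to minimize $c_ix(D_i)$. The two resulting labels differ by at least $|C|-1$. Together with Claim 1, this proves the proposition.
\end{proof}

\begin{cor}\label{C:mu}
The integer $\mu_C=\max L_C(b)+\min L_C(b)$ does not depend on $b\in S_C$. The sum $\mu=\sum_C\mu_C$ over the three circuits is odd, and it does not depend on the section $o$.
\end{cor}
\begin{proof}
Formula \eqref{E:monomial} holds in a neighborhood of a good point, and $f$ is a submersion there. Hence $L_C(b)\subseteq L_C(b')$ for all $b'\in S_C$ close to $b$. By Proposition \ref{P:range}, the two sets have the same maximum and the same minimum. Since $S_C$ is connected, $\mu_C$ is constant.

The same proposition gives $\mu_C\equiv|C|-1\pmod2$. So $\mu$ is odd by \eqref{E:sums}.

Let $o'$ be another section through a good point over $(0,u)$. By Lemma \ref{L:orders}, there is a vector $x^0\in\Z^7$ such that $\zeta^\lambda(o')$ is a unit times $\prod_{i=1}^7t_i^{x^0_i\lambda_i}$ near $(0,u)$. Taking $o'$ as the origin replaces $\zeta$ by $\zeta/\zeta(o')$. This subtracts $\kappa_C(x^0)$ from every label over $S_C$. Hence it subtracts $2\sum_C\kappa_C(x^0)$ from $\mu$, and this is zero by \eqref{E:sums}.
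\end{proof}

\section{Proof of Theorem A, Corollary B and Theorem C}\label{S:proofs}

\begin{proof}[Proof of Theorems A and C]
Let $\pi:X\to B$ be the twist \eqref{E:twist} of the family of \S\ref{S:alg}, respectively of \S\ref{S:lag}. By Section \ref{S:twist}, it only remains to show that $\pi$ has no dual orbifold.

Suppose that it has one, and let $Y$ be its pull-back to $B_1\times\C^*$. For each $u\in\C^*$, Corollary \ref{C:mu} attaches an odd integer $\mu(u)$ to the restriction of $Y$ over a neighborhood of $(0,u)$. A section used at $u$ can also be used at all nearby values, so $\mu(u)$ is locally constant. Since $\C^*$ is connected, it is constant.

The deck transformation gives an involution $j$ of $Y$ covering $u\mapsto-u$. The dual of the inversion is the inversion, so the torsor structure satisfies $j(a\cdot y)=a^{-1}\cdot j(y)$. Use a section $o$ as the origin near $(0,u)$, and use $j(o)$ near $(0,-u)$. Then $j$ transforms $\zeta$ into $\zeta^{-1}$, and it fixes the functions $t_i$. It therefore changes the sign of every label, and $\mu(-u)=-\mu(u)$. Hence $\mu=0$, which is not odd.
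\end{proof}

\begin{proof}[Proof of Corollary B]
We first reduce the quasi-coherent statement to the coherent one. An equivalence of the quasi-coherent categories preserves compact objects, which are the perfect complexes. If $F$ is a coherent twisted sheaf on $Y$, then $\RHom(P,F)$ is bounded with finitely generated cohomology over $\cO(B)$ for every perfect $P$. On $X$, which is projective over $B$, this property characterizes the bounded coherent complexes, and these are perfect because $X$ is smooth. So $F$ is perfect, and the equivalence restricts to the bounded coherent categories.

Suppose then that $D^b_{\rm coh}(X,\alpha)\cong D^b_{\rm coh}(Y,\beta)$ over $B$. Since $X$ is smooth, every object has only finitely many nonzero self-extension groups. Apply this to the twisted sheaf $y_*\C$, where $y:\operatorname{Spec}\C\to Y$ is a point. Its self-extensions contain those of the residue field of an \'etale neighborhood of $y$. It follows that $Y$ is smooth. In particular, the component $Y_0$ of $Y$ that dominates $B$ is an orbifold.

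Since $\omega_B$ is trivial, Grothendieck duality (see \cite{Nir} for stacks) gives natural isomorphisms
\[
\RHom_{\cO(B)}\big(\RHom(E,F),\cO(B)\big)\cong\RHom(F,E\otimes\omega_{Y_0}[5])
\]
for $E,F\in D^b_{\rm coh}(Y_0,\beta)$, and likewise on $X$. The equivalence is $B$-linear and $\omega_X$ is trivial. By Yoneda's lemma, there is therefore a natural isomorphism $E\cong E\otimes\omega_{Y_0}$.

Take for $E$ a nonzero torsion-free twisted sheaf. Every endomorphism of its generic fiber is defined on a subsheaf of full rank, so it commutes with this isomorphism. The isomorphism is thus multiplication by a rational section of $\omega_{Y_0}$, and this section can have neither zeros nor poles. Hence $\omega_{Y_0}$ is trivial and $Y_0$ is a dual orbifold of $\pi$, contrary to Theorem A.
\end{proof}

\end{document}
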